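\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of inclusion and estimates for the jumps\\
in variational denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Chambolle and {\L}asica on convex
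denoising functionals for scalar or vectorial signals. The theorem says that if
the regularizer is differentiable along inner variations, then the minimizer
jumps only where the datum does, and its jumps are controlled by those of the
datum. We test the linearized minimality condition with inner variations and
average over their direction. This produces an explicit integral against the
derivative of the minimizer, whose limit follows from the definition of a jump
point. No slicing, covering by graphs or density theorem is needed. The same
proof applies to inf-convolution regularizers and gives an inclusion for data of
unbounded variation.
\end{abstract}

\section{Introduction}

Denoising by total variation minimization goes back to Rudin, Osher and
Fatemi~\cite{ROF}. Given an image $f$ on an open set $\Omega\subset\bR^m$, the
restored image $u$ solves
\begin{equation}\label{eq:ROF}
  \min_u\ |Du|(\Omega)+\frac12\int_\Omega|u-f|^2 .
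\end{equation}
The solution may be discontinuous, so edges can survive the denoising. One would
also like to know that each edge of $u$ was already present in $f$.

For scalar images this was established by Caselles, Chambolle and
Novaga~\cite{CCN}: up to an $\cH^{m-1}$-null set, the jump set $J_u$ lies in
$J_f$, and $u$ jumps by no more than $f$. Their argument compares the curvatures
of level sets, which ties it to the scalar case. Valkonen~\cite{V1,V2} did away
with level sets. He moves the jump by two opposite Lipschitz deformations, mixes
each deformed function with $u$, and compares energies.

Chambolle and {\L}asica~\cite{CL} simplified this method and showed that it is
enough for a convex regularizer to be differentiable along inner variations.
Their theorem, stated below as Theorem~\ref{thm:main}, covers for instance the
vectorial total variations built on the Frobenius and Nuclear norms. In one
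dimension other techniques are available~\cite{CFFI,GL}, but in full generality
the proof in~\cite{CL} is the simplest we are aware of. It covers $J_u$ by $C^1$
graphs and builds cut-off functions adapted to one graph. The nonlinear fidelity
is then estimated separately in a thin strip along the graph and outside it, by
means of the slicing theory of $BV$ functions. Finally, density and Lebesgue
point theorems on the graph are used to shrink the construction to a point.

In this note we prove the same theorem without any of these steps. The starting
point is that the conclusion expresses a monotonicity property of the residual,
which for~\eqref{eq:ROF} is $p=u-f$. Minimality gives
\begin{equation}\label{eq:introsub}
  \int_\Omega p\,(u-w)\le |Dw|(\Omega)-|Du|(\Omega)
\end{equation}
for every competitor $w$, and the left-hand side is affine in $w$. As an
illustration, let $m=1$ and suppose that near $0$ the functions $u$ and $f$ take
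constant values $u^-,f^-$ on the left and $u^+,f^+$ on the right. Moving the jump
of $u$ by a small distance $\tau$ does not change the total variation. For the
moves to the right and to the left, \eqref{eq:introsub} reads
\[
  \tau\,p^+(u^+-u^-)\le0,\qquad -\tau\,p^-(u^+-u^-)\le0 .
\]
Hence $(p^+-p^-)(u^+-u^-)\le0$, that is, $(u^+-u^-)^2\le(f^+-f^-)(u^+-u^-)$.

In higher dimension we do not try to move the jump along its normal. We move $u$
in \emph{all} directions and average the resulting inequalities, which amounts to
comparing $u$ with its spherical means. In a single direction one meets averages
of $p$ over segments, and slicing is needed to understand them. After averaging
over directions one has integrals of $p$ over balls, and their behaviour at a
jump point is given by the definition of such a point.

Several ingredients are borrowed. The use of two opposite variations, and of
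convex combinations with $u$, is due to Valkonen~\cite{V1}. The differentiability
hypothesis, the inequality~\eqref{eq:mono} below, and the way the two conclusions
are drawn from it come from~\cite{CL}. Lemma~\ref{lem:sub} is the classical
variational inequality for a sum of two convex functionals~\cite[Ch.~II]{ET}.
Lemma~\ref{lem:mean} is a variable-radius form of the usual representation of a
function by a potential of its gradient~\cite[Sec.~7.8]{GT}. A related way of
detecting jumps, by difference quotients averaged over balls, was studied by
Poliakovsky~\cite{Pol}. Our contribution is to linearize first and then average
over directions. Both lemmas are proved in full.

Section~\ref{sec:prelim} lists the facts about $BV$ functions that we use, and
Section~\ref{sec:main} contains the theorem and its whole proof. In
Sections~\ref{sec:higher} and~\ref{sec:nonBV} we record two further results that
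this proof gives at no extra cost.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Throughout, $m,n\ge1$ and $\Omega\subset\bR^m$ is open. Matrices carry the
Frobenius product $\xi:\eta$ and its norm, so that
$(a\otimes\nu):\xi=a\cdot\xi\nu$. We write $\mathrm d\nu$ for integration against
$\cH^{m-1}$ on the unit sphere $\bS^{m-1}$ (the counting measure if $m=1$), $B$
for the open unit ball of $\bR^m$, and $B^\pm(\nu)=\{z\in B:\pm z\cdot\nu>0\}$.
By polar coordinates and symmetry,
\begin{equation}\label{eq:const}
  \int_B\frac{\mathrm dz}{|z|^{m-1}}=\sigma:=\cH^{m-1}(\bS^{m-1}),\qquad
  \int_{B^\pm(\nu)}\frac{z}{|z|^m}\dd z=\pm c\,\nu\quad(\nu\in\bS^{m-1}),
\end{equation}
where $c>0$ depends only on $m$.

\subsection{Approximate limits and jump points}

Let $w\in L^1_\loc(\Omega)^n$ and $y\in\Omega$. Suppose that for some
$\nu\in\bS^{m-1}$ and $w^\pm\in\bR^n$,
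\begin{equation}\label{eq:onesided}
  \lim_{\tau\to0^+}\int_{B^\pm(\nu)}|w(y+\tau z)-w^\pm|\dd z=0 .
\end{equation}
If $w^+=w^-$, then $w$ has an approximate limit at $y$, and~\eqref{eq:onesided}
holds for every $\nu$. The points where $w$ has no approximate limit form the set
$S_w$. If $w^+\ne w^-$, then $y$ belongs to the jump set $J_w\subset S_w$ and we
write $\nu_w=\nu$. The set $J_w$ is Borel. On it the triple $(w^+,w^-,\nu_w)$ is
unique up to replacement by $(w^-,w^+,-\nu_w)$, and can be chosen as a Borel
function of $y$; see~\cite[Sec.~3.6]{AFP}. We abbreviate $[w]=w^+-w^-$.

\subsection{Functions of bounded variation}

We need two textbook facts about $w\in BV_\loc(\Omega)^n$. The first is smooth
approximation~\cite[Theorem~3.9 and Proposition~3.13]{AFP}: if
$U\subset\subset\Omega$ is open, there are $w_k\in C^\infty(U)^n$ with
\begin{equation}\label{eq:approx}
  w_k\to w\ \text{ in }L^1(U)^n,\qquad \int_U|Dw_k|\to|Dw|(U),\qquad
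  Dw_k\stackrel{*}{\rightharpoonup}Dw\ \text{ in }U .
\end{equation}
The second is the Federer--Vol'pert theorem~\cite[Theorem~3.78]{AFP}:
\begin{equation}\label{eq:FV}
  \cH^{m-1}(S_w\setminus J_w)=0,\qquad
  Dw\mres J_w=[w]\otimes\nu_w\,\cH^{m-1}\mres J_w .
\end{equation}

To speak of the one-sided limits of two functions $u,f\in L^1_\loc(\Omega)^n$
with a common orientation, we regard $(u,f)$ as an $\bR^{2n}$-valued function and
set
\[
  J:=J_u\cap J_{(u,f)} .
\]
On this Borel set, both $u$ and $f$ satisfy~\eqref{eq:onesided} with the same
vector $\nu_u$; here $u^+\ne u^-$, while $f^+=f^-$ is allowed. Since
$J_u\subset S_{(u,f)}$, applying~\eqref{eq:FV} to the pair gives
\begin{equation}\label{eq:Jfull}
  \cH^{m-1}(J_u\setminus J)=0\qquad\text{if }u,f\in BV_\loc(\Omega)^n .
\end{equation}

\section{Setting and main result}\label{sec:main}

Let $\psi\colon\bR^n\to[0,\infty[$ and $\cR\colon L^1_\loc(\Omega)^n\to[0,\infty]$
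be convex, let $f\in L^1_\loc(\Omega)^n$, and put
\[
  \cE(w)=\int_\Omega\psi(w-f)+\cR(w),\qquad w\in L^1_\loc(\Omega)^n .
\]
Given $\varphi\in C_c^\infty(\Omega)$ and $h\in\bR^m$ with
$|h|\,\|D\varphi\|_\infty<1$, the map $x\mapsto x+\varphi(x)h$ is a
diffeomorphism of $\bR^m$. It is the identity outside $\supp\varphi$, and hence
maps $\supp\varphi$ onto itself. We write
\[
  u_h(x)=u(x+\varphi(x)h),
\]
leaving $\varphi$ implicit. As in~\cite{CL}, $\cR$ is called \emph{differentiable
along directional inner variations at $u$} if $\tau\mapsto\cR(u_{\tau\nu})$ is
differentiable at $\tau=0$ for all $\varphi\in C_c^\infty(\Omega)$ and
$\nu\in\bS^{m-1}$.

\begin{thm}[Chambolle--{\L}asica {\cite[Theorem~3.1]{CL}}]\label{thm:main}
Let $f\in BV_\loc(\Omega)^n$ and let $u$ be a minimizer of $\cE$ with
$\cE(u)<\infty$. Assume that
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=.6in]
  \item\label{H1} $u\in BV_\loc(\Omega)^n$;
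  \item\label{H2} $u,f\in L^\infty_\loc(\Omega)^n$, or $D\psi$ is bounded;
  \item\label{H3} $\cR$ is differentiable along directional inner variations
  at $u$.
\end{enumerate}
If $\psi$ is $C^1$ and strictly convex, then $\cH^{m-1}(J_u\setminus J_f)=0$.
If $\psi$ is $C^2$, then
\begin{equation}\label{eq:main}
  [u]\cdot A\,[u]\le[f]\cdot A\,[u]\qquad\cH^{m-1}\text{-a.\,e.\ on }J_u,
\end{equation}
where $A=\int_0^1D^2\psi\big(u^--f^-+s([u]-[f])\big)\dd s$.
\end{thm}

In both cases $\psi$ is $C^1$, which we assume from now on. We set
\[
  p=D\psi(u-f)\quad\text{in }\Omega,\qquad
  p^\pm=D\psi(u^\pm-f^\pm)\quad\text{on }J,
\]
and note that $p\in L^\infty_\loc(\Omega)^n$ by~\ref{H2}. Both conclusions will
follow from the inequality
\begin{equation}\label{eq:mono}
  [p]\cdot[u]\le0\qquad\cH^{m-1}\text{-a.\,e.\ on }J .
\end{equation}
We obtain it from two lemmas on the quantity
\[
  G(h)=\int_\Omega p\cdot(u-u_h)\dd x .
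\]
The first contains everything we need about the minimization problem.

\begin{lemma}\label{lem:sub}
Let $u$ minimize $\cE$, with $\cE(u)<\infty$, and assume~\ref{H2}
and~\ref{H3}. Then for all $\varphi\in C_c^\infty(\Omega)$ and $\nu\in\bS^{m-1}$,
\begin{equation}\label{eq:sym}
  \limsup_{\tau\to0^+}\tfrac1\tau\big(G(\tau\nu)+G(-\tau\nu)\big)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Compare $u$ with $u+\vartheta(u_h-u)$, where $0<\vartheta\le1$. Minimality and
the convexity of $\cR$ give
\[
  \int_{\supp\varphi}
  \frac{\psi(u-f)-\psi(u-f+\vartheta(u_h-u))}{\vartheta}\dd x
  \le\cR(u_h)-\cR(u).
\]
By~\ref{H2}, the integrand is dominated by a fixed multiple of $|u_h-u|$. Letting
$\vartheta\to0^+$, we get $G(h)\le\cR(u_h)-\cR(u)$. Now add these inequalities
for $h=\pm\tau\nu$ and observe that, by~\ref{H3},
\begin{equation}\label{eq:second}
  \limsup_{\tau\to0^+}\tfrac1\tau
  \big(\cR(u_{\tau\nu})+\cR(u_{-\tau\nu})-2\cR(u)\big)\le0 .
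\end{equation}
This proves~\eqref{eq:sym}.
\end{proof}

The second lemma is the fundamental theorem of calculus in polar coordinates. It
does not involve any relation between $p$ and $u$.

\begin{lemma}\label{lem:mean}
Let $u\in BV_\loc(\Omega)^n$, let $U\subset\subset\Omega$ be open, and suppose
that $|p|\le M$ a.\,e.\ in $U$. Let $\varphi\in C_c^\infty(U)$ with
$0\le\varphi\le1$. Then, for all sufficiently small $\tau>0$,
\begin{gather}
  \tfrac1\tau|G(\tau\nu)|\le M\,|Du|(U)\qquad\text{for all }\nu\in\bS^{m-1},
  \label{eq:bound}\\
  \frac1\tau\int_{\bS^{m-1}}G(\tau\nu)\dd\nu=\int_UP_\tau:\mathrm dDu,
  \label{eq:mean}
\end{gather}
where
\[
  P_\tau(y)=\int_{\{z\,:\,|z|<\varphi(y+\tau z)\}}
  p(y+\tau z)\otimes\frac{z}{|z|^m}\dd z
  \qquad\text{satisfies}\qquad|P_\tau|\le\sigma M .
\]
\end{lemma}

\begin{proof}
Take $\tau<\dist(\supp\varphi,\partial U)$ with $\tau\|D\varphi\|_\infty<1$. The
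bound on $P_\tau$ follows from~\eqref{eq:const}. If $u$ is smooth in $U$, then
\[
  u(x)-u_{-\tau\nu}(x)=\tau\int_0^{\varphi(x)}Du(x-\tau s\nu)\,\nu\dd s .
\]
Multiply by $p(x)$, integrate in $x$, and for each fixed $s$ substitute
$y=x-\tau s\nu$:
\[
  \tfrac1\tau G(-\tau\nu)=\int_U\bigg(\int_0^1
  \chi_{\{s<\varphi(y+\tau s\nu)\}}\;p(y+\tau s\nu)\otimes\nu\dd s\bigg)
  :Du(y)\dd y .
\]
This gives~\eqref{eq:bound}. Integrating in $\nu$ and putting $z=s\nu$, so that
$\mathrm ds\dd\nu=|z|^{1-m}\dd z$, gives~\eqref{eq:mean}.

For general $u$ we use the approximation~\eqref{eq:approx}, keeping $p$ and
$\tau$ fixed. Each $G(\tau\nu)$ passes to the limit, because
$x\mapsto x+\tau\varphi(x)\nu$ is a diffeomorphism. This yields~\eqref{eq:bound},
and the left-hand side of~\eqref{eq:mean} converges by bounded convergence. So
does the right-hand side, since $P_\tau$ has compact support in $U$ and is
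continuous. To see the continuity, write
\[
  P_\tau(y)=\frac1\tau\int_{\supp\varphi}\chi_{\{|x-y|<\tau\varphi(x)\}}\;
  p(x)\otimes\frac{x-y}{|x-y|^m}\dd x .
\]
The set $\{x:|x-y|=\tau\varphi(x)\}$ is Lebesgue null, as
$\tau\|D\varphi\|_\infty<1$ forces it to meet each ray from $y$ at most once.
Thus, when $y_j\to y$, the integrands converge a.\,e. They are bounded by
$M|x-y_j|^{1-m}$, hence uniformly integrable, and so $P_\tau(y_j)\to P_\tau(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\subset J$ be compact and let $U$ be open, with
$K\subset U\subset\subset\Omega$. Put $M=\|p\|_{L^\infty(U)}$ and choose any
$\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$ and $\varphi=1$ near $K$. We
integrate~\eqref{eq:sym} over $\nu\in\bS^{m-1}$. Fatou's lemma applies thanks
to~\eqref{eq:bound}, and~\eqref{eq:mean} gives
$\limsup_{\tau\to0^+}\int_UP_\tau:\mathrm dDu\le0$. Therefore
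\begin{equation}\label{eq:onK}
  \limsup_{\tau\to0^+}\int_KP_\tau:\mathrm dDu\le\sigma M\,|Du|(U\setminus K).
\end{equation}

Fix $y\in K$. For small $\tau$, the domain of integration in $P_\tau(y)$ is the
ball $B$. By~\eqref{eq:onesided} and the continuity of $D\psi$, the functions
$z\mapsto p(y+\tau z)$ converge in measure to $p^\pm(y)$ on $B^\pm(\nu_u(y))$,
and they are bounded by $M$. Dominated convergence and~\eqref{eq:const} give
\[
  P_\tau(y)=\int_Bp(y+\tau z)\otimes\frac{z}{|z|^m}\dd z
  \ \longrightarrow\ c\,[p](y)\otimes\nu_u(y).
\]
Since $|P_\tau|\le\sigma M$ and $Du=[u]\otimes\nu_u\,\cH^{m-1}$ on $K$,
\eqref{eq:onK} becomes
\[
  c\int_K[p]\cdot[u]\dd\cH^{m-1}\le\sigma M\,|Du|(U\setminus K).
\]
As $U$ decreases to $K$, the right-hand side tends to $0$. Hence
$\int_K[p]\cdot[u]\dd\cH^{m-1}\le0$ for every compact $K\subset J$. This
implies~\eqref{eq:mono}, because $|Du|\mres J=|[u]|\,\cH^{m-1}\mres J$ is inner
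regular and has the same null sets as $\cH^{m-1}\mres J$.

It remains to read off the conclusions, recalling from~\eqref{eq:Jfull} that $J$
is almost all of $J_u$. On $J\setminus J_f$ we have $f^+=f^-$ and $u^+\ne u^-$.
If $\psi$ is strictly convex, then $D\psi$ is strictly monotone, so
$[p]\cdot[u]>0$ on this set, which is therefore $\cH^{m-1}$-null
by~\eqref{eq:mono}. If $\psi$ is $C^2$, then $[p]=A([u]-[f])$ with $A$ symmetric,
and~\eqref{eq:mono} is exactly~\eqref{eq:main}.
\end{proof}

\begin{remark}
The order of the two steps matters. We average the numbers $G(\tau\nu)$ and never
evaluate $\cR$ at an average of the functions $u_{\tau\nu}$. For this reason we
need neither lower semicontinuity of $\cR$ nor any uniformity in $\nu$
in~\ref{H3}.
\end{remark}

\section{Higher order regularizers}\label{sec:higher}

Hypothesis~\ref{H3} entered only through~\eqref{eq:second}, and that condition
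is inherited under partial minimization. Let
$\cR(w)=\inf_v\widetilde\cR(w,v)$, where $\widetilde\cR\ge0$ is jointly convex.
Regularizers of inf-convolution type have this form, and for them we
recover~\cite[Theorem~6.1]{CL}.

\begin{thm}\label{thm:inf}
For such $\cR$, Theorem~\ref{thm:main} remains true when~\ref{H3} is replaced by
the following assumption: $\cR(u)=\widetilde\cR(u,v)$ for some $v$, and for all
$\varphi$ and $\nu$ there is a curve $\tau\mapsto v_\tau$ with $v_0=v$ such that
$\tau\mapsto\widetilde\cR(u_{\tau\nu},v_\tau)$ is differentiable at $0$.
\end{thm}

\begin{proof}
The functional $\cR$ is convex, and
$\cR(u_{\tau\nu})\le\widetilde\cR(u_{\tau\nu},v_\tau)$ with equality at $\tau=0$.
Hence~\eqref{eq:second} holds.
\end{proof}

\section{Data of unbounded variation}\label{sec:nonBV}

The assumption $f\in BV_\loc(\Omega)^n$ was used only for~\eqref{eq:Jfull}.
Without it we still have the following.

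\begin{thm}\label{thm:nonBV}
Let $f\in L^1_\loc(\Omega)^n$ and let $\psi$ be $C^1$. Let $u$ minimize $\cE$,
with $\cE(u)<\infty$, and assume \ref{H1}--\ref{H3}. Then~\eqref{eq:mono} holds.
If moreover $\psi$ is strictly convex, then $\cH^{m-1}(J_u\setminus S_f)=0$.
\end{thm}

\begin{proof}
The proof of~\eqref{eq:mono} is unchanged. Every point of $J_u\setminus S_f$
belongs to $J$ and has $f^+=f^-$, so $[p]\cdot[u]>0$ there when $\psi$ is
strictly convex.
\end{proof}

For bounded data, and under two-sided bounds on $D^2\psi$,
\cite[Theorem~7.2]{CL} places $J_u$ in a subset of $S_f$ and also estimates the
size of the jumps. Theorem~\ref{thm:nonBV} asks less of $\psi$, but does not
contain that result.

\section{Conclusion and comments}

The theorem of~\cite{CL} follows from the subgradient inequality and one formula
for spherical means. Apart from smooth approximation, the proof uses only the
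Federer--Vol'pert theorem from the theory of $BV$ functions, and that theorem
is already needed to give a meaning to~\eqref{eq:main}. The verification
of~\ref{H2} and~\ref{H3} for specific models is a separate matter, for which we
refer to~\cite[Secs.~4--6]{CL}. In particular, we make no claim about the cases
left open there, such as the unsmoothed total generalized variation.

\end{document}
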